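\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\Li}{Li}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ca}{c_*^\alpha}

\title{A short proof that belief propagation finds\\
asymptotically optimal many-to-one matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give independent exponential weights to the edges of the complete bipartite
graph with sides of sizes $n$ and $\lceil n/\alpha\rceil$, where $\alpha>1$.
Khandwawala found the limit of the expected minimum cost of a many-to-one
matching, and showed that belief propagation (BP) attains it asymptotically.
We give a short, self-contained proof of both results. Along alternate
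iterations the BP messages are monotone, and on the finite graph itself they
yield a feasible solution of the dual linear program. This makes it
unnecessary to solve an optimization problem on an infinite tree or to prove
endogeny.
\end{abstract}

\section{Introduction}

Let $A$ and $B$ be sets of sizes $n$ and $m=\lceil n/\alpha\rceil$, with
$\alpha>1$ fixed and $n$ large. Each edge $ab$, with $a\in A$ and $b\in B$,
carries a weight $\xi_{ab}$. The weights are independent and exponential with
mean $n$. The cost of an edge set $S$ is $\xi(S)=\sum_{e\in S}\xi_e$. We
identify a map $f:A\to B$ with the set of edges $af(a)$, and call it a
\emph{many-to-one matching} if it is onto. Let $M_n^\alpha$ be the least cost
of such a matching.

Khandwawala \cite{Kh} proved that $n^{-1}\E M_n^\alpha$ has an explicit limit,
and that boundedly many iterations of belief propagation, followed by a small
repair, come arbitrarily close to it. His paper also describes the uses of the
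problem in genome sequencing and in comparing point sets. Our purpose is to
give a simpler proof of his two theorems.

\section{Background and overview of the methods}

The proof in \cite{Kh} uses Aldous's objective method \cite{Al}, as adapted to
BP by Salez and Shah \cite{SS} and by Khandwawala and Sundaresan \cite{KS}. A
solution of a recursive distributional equation (RDE) defines a matching on an
infinite tree, and this matching is shown to be optimal among involution
invariant ones. To return to finite graphs, one proves endogeny in the sense
of \cite{AB} and determines the domain of attraction of the RDE.

For the limit value alone there is another approach. Hessler and W\"astlund
\cite{HW} evaluate the minimum edge cover through a general theory of random
polymatroid flow problems. Many-to-one matching can be phrased as such a
problem, so their method should also give the constant. It does not address
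BP, and we do not use it.

Several of our ingredients are known. The RDE and its solution by
differentiation are from \cite{Kh}, and comparison with translates of the
fixed point appears in \cite{SS,Kh}. W\"astlund \cite{Wa} and Salez \cite{Sa}
use truncation and monotone iteration from extreme boundary values. The work
closest to our use of monotonicity is that of Kang and Liu \cite{KL}, who
construct monomer-dimer ground states on unimodular bipartite graphs from
extremal messages. Bayati, Shah and Sharma \cite{BSS} relate BP to the auction
algorithm and to duality, and Even and Halabi \cite{EH} compare its even and
odd iterations with linear programming optima. Repair along short alternating
paths in an expander is a standard device; see \cite{Ta,FS}.

\section{Contributions of this paper}

Messages sent from $B$ are never negative, so the zero initialization is an
extreme one. The resulting monotonicity (Lemma~\ref{lem:mono}) is used twice.
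First, it gives a deterministic inequality: apart from a term due to ties, the
edges chosen by $A$ at an even iteration cost at most $M_n^\alpha$
(Lemma~\ref{lem:dual}). This replaces the optimality argument on the infinite
tree. Second, it gives inclusions between edge sets, so that convergence of
their expected sizes forces the decisions to settle
(Lemma~\ref{lem:settle}). This replaces endogeny.

All we then need to know about the distribution of the messages is the limit
law of the two messages on a single edge. A logarithmic truncation gives this
without any uniform integrability argument, and a monotone sandwich takes the
place of the study of the domain of attraction. No lemma from the papers above
is assumed.

\section{Main results}

Let $w$ be the positive root of $w+e^{-w}=\alpha$, let $\gamma=we^w$, and let
$\Li_2(z)=-\int_0^z t^{-1}\log(1-t)\rd t$.

\begin{theorem}[Khandwawala]\label{thm:limit}
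For every $\alpha>1$,
\[
\lim_{n\to\infty}n^{-1}\E M_n^\alpha=\ca:=
-\Li_2(-\gamma^{-1})-\tfrac12\log^2(1+\gamma^{-1})+w\log(1+\gamma^{-1})+w .
\]
\end{theorem}

The algorithm is that of \cite{Kh}. At iteration $k$, write $x^k_{ab}$ for the
message from $a$ to $b$ and $y^k_{ab}$ for the message from $b$ to $a$. We
start from $x^0=y^0=0$ and update by
\begin{equation}\label{eq:bp}
x^{k+1}_{ab}=\min_{b'\ne b}\bigl(\xi_{ab'}-y^k_{ab'}\bigr),\qquad
y^{k+1}_{ab}=\min_{a'\ne a}\bigl(\xi_{a'b}-x^k_{a'b}\bigr)^+ .
\end{equation}
Each $a$ picks one vertex $b=f_k(a)$ minimizing $\xi_{ab}-y^k_{ab}$, with ties
broken arbitrarily. Each $b$ picks every $a$ minimizing
$(\xi_{ab}-x^k_{ab})^+$. The output $\M(\pi^k)$ is the set of all picked
edges.

\begin{theorem}[Khandwawala]\label{thm:bp}
The output $\M(\pi^k)$ can be patched into a many-to-one matching $\M_n^k$
with
\begin{equation}\label{eq:main}
\lim_{k\to\infty}\limsup_{n\to\infty}
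n^{-1}\E\bigl|\M_n^k\triangle\M(\pi^k)\bigr|=0,\qquad
\lim_{k\to\infty}\lim_{n\to\infty}n^{-1}\E\xi(\M_n^k)=\ca .
\end{equation}
There is also a patch taking $O(n^2)$ steps for which \eqref{eq:main} holds
with $\lim_n$ replaced by either $\limsup_n$ or $\liminf_n$.
\end{theorem}

The first limit in \eqref{eq:main} makes the word ``patched'' precise. An
iteration takes $O(n^2)$ steps, because each vertex needs only the two
smallest of its terms. So, as in \cite{Kh}, an expected cost of at most
$(\ca+\epsilon)n$ is reached in $O_\epsilon(n^2)$ steps.

\section{Local convergence of the messages}

For $i,j\ge0$ put
\[
S_{ij}=\{e:\xi_e\le x^i_e+y^j_e\},\qquad Z_{ij}=\{e:\xi_e=x^i_e+y^j_e\}.
\]
By \eqref{eq:bp}, $b$ is a minimizer for $a$ exactly when
$\xi_{ab}-y^k_{ab}\le x^{k+1}_{ab}$, and it is the only one when the
inequality is strict. Likewise $b$ picks $a$ exactly when
$\xi_{ab}-x^k_{ab}\le y^{k+1}_{ab}$; the positive part can be dropped since
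$y^{k+1}\ge0$. Hence
\begin{equation}\label{eq:dec}
S_{k+1,k}\setminus Z_{k+1,k}\subset f_k\subset S_{k+1,k},\qquad
\M(\pi^k)=f_k\cup S_{k,k+1}.
\end{equation}

We describe the law of a variable $X$ by its tail $t\mapsto\Prob(X>t)$. Define
\[
\varphi G(t)=\exp\Bigl(-\frac1\alpha\int_{-t}^\infty G\Bigr),\qquad
\Gamma F(t)=
\begin{cases}\exp\bigl(-\int_{-t}^\infty F\bigr),&t\ge0,\\ 1,&t<0,\end{cases}
\]
and let $F_0=G_0=\ind_{(-\infty,0)}$, $F_{k+1}=\varphi G_k$ and
$G_{k+1}=\Gamma F_k$. Note that
\begin{equation}\label{eq:tail}
\varphi G(t)\le e^{-t/\alpha}\quad\text{whenever $G=1$ on $(-\infty,0)$.}
\end{equation}
For independent $X,Y$ with tails $F,G$, and for $\nu=0,1$, let
$C_\nu(F,G)=\alpha^{-1}\int_0^\infty z^\nu\Prob(X+Y\ge z)\rd z$. The interval
$\{t:-X<t<Y\}$ has length $(X+Y)^+$, and the triangle
$\{(s,t):-t<s<X,\ t<Y\}$ has area $\frac12((X+Y)^+)^2$. Taking expectations,
\begin{equation}\label{eq:C}
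C_0(F,G)=\frac1\alpha\int_\R G(t)F(-t)\rd t,\qquad
C_1(F,G)=\frac1\alpha\int_\R G(t)\int_{-t}^\infty F(s)\rd s\rd t .
\end{equation}
Say that a sequence of tails converges \emph{with domination} if it converges
pointwise and eventually obeys a common bound $Ke^{-ct}$ with $c>0$. By
dominated convergence, $C_0$, $C_1$ and the values of $\varphi$ and $\Gamma$
converge along such sequences.

\begin{lemma}\label{lem:local}
Fix $i,j\ge0$ and $\nu\in\{0,1\}$. As $n\to\infty$,
\[
n^{-1}\E\sum_{e\in S_{ij}}\xi_e^\nu\to C_\nu(F_i,G_j),\qquad
n^{-1}\E\sum_{e\in Z_{ij}}(1+\xi_e+y^j_e)\to0 .
\]
\end{lemma}

\begin{proof}
Let $J=\max(i,j,1)$ and $\lambda=\log^2n$.

\emph{Truncation.} Let $D$ be the maximum, over all vertices, of the second
smallest incident weight. A union bound gives
$\Prob(D>t)\le2n^2e^{-(m-1)t/n}$. Consider the variant of \eqref{eq:bp} in
which each new message is replaced by its minimum with $\lambda$. Every
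minimum in \eqref{eq:bp} includes an edge of weight at most $D$, so by
induction $|x^k_e|,|y^k_e|\le kD$ in both versions. The two versions therefore
agree up to time $J$ when $JD\le\lambda$, and in both of them the sums in the
lemma are at most $n^2(1+3JD)$. Since
$n^2\E[(1+3JD)\ind_{JD>\lambda}]\to0$, we may work with the truncated version.
Call an edge \emph{short} if its weight is at most $2\lambda$. The other edges
now lie outside $S_{ij}$. They can also be left out of the updates, because
their terms exceed $\lambda$.

\emph{Coupling.} Condition on $\xi_{ab}=z\le2\lambda$, and explore the other
short edges breadth first from $a$ and $b$ to depth $J$. We couple the result
with two independent trees of depth $J$. In these trees the weights from a
vertex to its children form a Poisson process on $[0,2\lambda]$, of rate
$1/\alpha$ at an $A$-vertex and rate $1$ at a $B$-vertex.

Suppose that at most $n^{1/3}$ vertices have been found, and reveal the
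remaining edges of the next vertex. With probability
$1-O(\lambda n^{-2/3})$, none of them is a short edge to a vertex already
found. Each undiscovered vertex on the opposite side independently supplies at
most one short edge, whose weight has density $n^{-1}e^{-s/n}$ on
$[0,2\lambda]$. This is within total variation distance $(2\lambda/n)^2$ of a
Poisson process with that intensity. The sum of these intensities is within
$O(n^{-2/3})$ of the required rate. So the coupling fails at this step with
probability $O(\lambda n^{-2/3})$. The trees have expected size
$O(\lambda^J)$, so they have more than $n^{1/3}$ vertices with probability
$O(\lambda^Jn^{-1/3})$. In total the coupling fails with probability
$O(n^{-1/4})$, uniformly in $z$.

When it succeeds, $(x^i_{ab},y^j_{ab})$ equals the independent pair
$(\tilde X,\tilde Y)$ computed by the truncated updates in the two trees.
These variables have tails $\tilde F_i$ and $\tilde G_j$, where
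$\tilde F_0=\tilde G_0=F_0$ and
\[
\tilde F_{k+1}=\ind_{(-\infty,\lambda)}\,\varphi\tilde G_k,\qquad
\tilde G_{k+1}=\ind_{(-\infty,\lambda)}\,\Gamma\tilde F_k .
\]
Indeed, for $t<\lambda$, the number of children of an $A$-vertex whose term in
\eqref{eq:bp} is at most $t$ is Poisson with mean
$\alpha^{-1}\int_0^{2\lambda}\tilde G_k(s-t)\rd s
=\alpha^{-1}\int_{-t}^\infty\tilde G_k$. The same argument applies to a
$B$-vertex for $0\le t<\lambda$. Summing over the $nm$ edges,
\[
n^{-1}\E\sum_{e\in S_{ij}}\xi_e^\nu
=\frac mn\int_0^{2\lambda}z^\nu e^{-z/n}
\bigl(\Prob(\tilde X+\tilde Y\ge z)+O(n^{-1/4})\bigr)\rd z
=C_\nu(\tilde F_i,\tilde G_j)+o(1).
\]
In the same way, the second expression in the lemma is at most
\[
(1+3\lambda)\int_0^{2\lambda}
\bigl(\Prob(\tilde X+\tilde Y=z)+O(n^{-1/4})\bigr)\rd z=o(1),
\]
since a law has only countably many atoms.

\emph{Removing the truncation.} It remains to see that $\tilde F_k\to F_k$ and
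$\tilde G_k\to G_k$ with domination as $n\to\infty$. We use induction on $k$.
The claim for $k$ gives pointwise convergence for $k+1$. Domination follows
from \eqref{eq:tail} and from
$\tilde G_{k+1}(t)\le e^{-(t-1)\tilde F_k(-1)}$, where
$\tilde F_k(-1)\to F_k(-1)>0$.
\end{proof}

In particular, by \eqref{eq:dec},
\begin{equation}\label{eq:fk}
\lim_{n\to\infty}n^{-1}\E\xi(f_k)=c_k:=C_1(F_{k+1},G_k).
\end{equation}

\section{Recursive distributional equation}

\subsection{Solution to the RDE}

Let $\psi(s)=s/\alpha$ for $0\le s\le w$, and $\psi(s)=1-e^{-s}/\alpha$ for
$s\ge w$. The two formulas agree at $w$, so $\psi$ is Lipschitz and increases
from $0$ to $1$. The equation
\[
u'=\psi(u),\qquad u(0)=w,
\]
has a unique solution on $\R$, which increases from $0$ to $\infty$. From now
on let $F(t)=u'(-t)$, and let $G(t)=e^{-u(t)}$ for $t\ge0$ and $G(t)=1$ for
$t<0$. Thus $G(t)=\alpha\psi'(u(t))$ for $t\ne0$.

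\begin{lemma}\label{lem:rde}
The pair $(F,G)$ is the unique solution of $F=\varphi G$, $G=\Gamma F$ with
$\int_0^\infty G<\infty$.
\end{lemma}

\begin{proof}
We have $\int_{-t}^\infty F=u(t)$, so $G=\Gamma F$. Also
$(\log u')'=G/\alpha$ away from $0$, and $u'(\infty)=1$, so $F=\varphi G$.
Since $u'\ge w/\alpha$ on $[0,\infty)$, the function $G$ decays exponentially.

Let $(\hat F,\hat G)$ be any solution with $\int_0^\infty\hat G<\infty$. Put
$v(t)=\int_{-t}^\infty\hat F$, which is finite by \eqref{eq:tail}. Then
$v'(t)=\exp(-\alpha^{-1}\int_t^\infty\hat G)>0$. So $v''=v'/\alpha$ for $t<0$,
and $v''=v'e^{-v}/\alpha$ for $t>0$. The pair $(v,v')$ tends to $(0,0)$ at
$-\infty$ and to $(\infty,1)$ at $+\infty$. Integrating from the two ends
gives $v'=v/\alpha$ for $t\le0$ and $v'=1-e^{-v}/\alpha$ for $t\ge0$. At $t=0$
these force $v(0)=w$. Hence $v'=\psi(v)$ and $v=u$.
\end{proof}

\subsection{Convergence of the iterates}

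\begin{lemma}\label{lem:iter}
As $k\to\infty$, $F_k\to F$ and $G_k\to G$ with domination.
\end{lemma}

\begin{proof}
The map $T=\Gamma\varphi$ preserves order, $G_{k+2}=TG_k$, and $G_0\le TG_0$.
Let $H(t)=G(t-w)$. Then $\varphi H(t)=F(t+w)$, so $TH(t)=e^{-u(t-w)}$ for
$t\ge0$. This shows that $TH\le H$. Since $u'\le1$, we have $u(t-w)\le t$ for
$t\ge w$, and so $G_1(t)=\min(1,e^{-t})\le H(t)$. Applying $T^r$ to
$G_0\le G_1\le H$ gives
\[
T^rG_0=G_{2r}\le G_{2r+1}\le T^rH\le H .
\]
The sequence $T^rG_0$ increases and the sequence $T^rH$ decreases. By
\eqref{eq:tail} and dominated convergence, both limits are fixed points of
$T$. They lie below $H$, so both equal $G$ by Lemma~\ref{lem:rde}. Thus
$G_k\to G$, dominated by $H$. Consequently $F_{k+1}=\varphi G_k\to F$, with
domination by \eqref{eq:tail}.
\end{proof}

\subsection{Evaluating the cost}

\begin{lemma}\label{lem:cost}
$\lim_{k\to\infty}c_k=C_1(F,G)=\ca$.
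\end{lemma}

\begin{proof}
The first equality follows from Lemma~\ref{lem:iter}. In \eqref{eq:C},
substitute $s=u(t)$ and integrate by parts:
\begin{align*}
C_1(F,G)&=\int_\R u\,\psi'(u)\rd t
=\int_0^\infty\frac{s\psi'(s)}{\psi(s)}\rd s
=-\int_0^\infty\log\psi(s)\rd s\\
&=w+w\log(\alpha/w)+\Li_2(e^{-w}/\alpha).
\end{align*}
Here $\alpha/w=1+\gamma^{-1}$ and $e^{-w}/\alpha=1/(1+\gamma)$. Now take
$z=-\gamma^{-1}$ in Landen's identity
$\Li_2\bigl(\frac z{z-1}\bigr)=-\Li_2(z)-\frac12\log^2(1-z)$, which holds for
all $z<1$.
\end{proof}

\section{The lower bound}

The two lemmas of this section hold for arbitrary nonnegative weights.

\begin{lemma}\label{lem:mono}
If $r\ge0$ is even and $j\ge r$, then $y^j\ge y^r$ and $x^{j+1}\le x^{r+1}$ on
every edge.
\end{lemma}

\begin{proof}
We have $y^{j-r}\ge0=y^0$, and each of the two updates in \eqref{eq:bp}
reverses order. Apply them alternately, $r$ times for the first claim and
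$r+1$ times for the second.
\end{proof}

\begin{lemma}\label{lem:dual}
For even $k\ge2$,
\[
\xi(f_k)\le M_n^\alpha+\sum_{e\in Z_{k+1,k}}y^k_e .
\]
\end{lemma}

\begin{proof}
Write $x=x^{k+1}$ and $y=y^k$. Lemma~\ref{lem:mono} gives $x\le x^{k-1}$, so
by \eqref{eq:bp}
\begin{equation}\label{eq:key}
y_{a'b}\le(\xi_{ab}-x_{ab})^+\qquad\text{whenever }a'\ne a .
\end{equation}
Define the dual variables
\[
p_a=\min_b(\xi_{ab}-y_{ab}),\qquad q_b=\max_a y_{ab}\ge0 .
\]
Fix an edge $ab$. By definition, $\xi_{ab}-p_a\ge y_{ab}\ge0$ and
$p_a\le x_{ab}$. So \eqref{eq:key} gives $y_{a'b}\le\xi_{ab}-p_a$ for every
$a'\ne a$ as well. Hence $p_a+q_b\le\xi_{ab}$. Summing over the edges of an
optimal onto map, we get
\[
\sum_ap_a+\sum_bq_b\le M_n^\alpha .
\]

On the other hand, $\xi(f_k)=\sum_ap_a+\sum_{e\in f_k}y_e$. Suppose that
$ab\in f_k\setminus Z_{k+1,k}$ and $y_{ab}>0$. Then
$(\xi_{ab}-x_{ab})^+<y_{ab}$, so \eqref{eq:key} gives $y_{a'b}<y_{ab}$ for all
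$a'\ne a$. Each $b$ therefore has at most one such edge. It follows that the
sum of $y_e$ over $f_k\setminus Z_{k+1,k}$ is at most $\sum_bq_b$, which
proves the lemma.
\end{proof}

Take expectations and use Lemma~\ref{lem:local} and \eqref{eq:fk}. This gives
$\liminf_nn^{-1}\E M_n^\alpha\ge c_k$ for every even $k\ge2$. By
Lemma~\ref{lem:cost},
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}n^{-1}\E M_n^\alpha\ge\ca .
\end{equation}

\section{Belief propagation}

\subsection{Convergence of the decisions}

For random edge sets $S,S'$, defined for each $n$, let
\[
\Delta(S,S')=\limsup_{n\to\infty}n^{-1}\E|S\triangle S'| .
\]
This satisfies the triangle inequality.

\begin{lemma}\label{lem:settle}
As $k\to\infty$, $\delta_k:=\sup_{l\ge k}\Delta(f_l,\M(\pi^k))\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:iter}, the numbers $\mu_{ij}=C_0(F_i,G_j)$ have a finite
limit as $i,j\to\infty$. If $r$ is even and $i,j>r$, then
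Lemma~\ref{lem:mono} gives $S_{ir}\subset S_{ij}\cap S_{r+1,r}$. So by
Lemma~\ref{lem:local},
\[
\Delta(S_{ij},S_{r+1,r})\le\mu_{ij}+\mu_{r+1,r}-2\mu_{ir}.
\]
The right side tends to $0$ as $r\to\infty$, uniformly in $i,j>r$. Hence
$\Delta(S_{ij},S_{i'j'})\to0$ when all four indices tend to infinity. Finally,
\eqref{eq:dec} and Lemma~\ref{lem:local} give $\Delta(f_l,S_{l+1,l})=0$ and
$\Delta(f_k,\M(\pi^k))\le\Delta(S_{k+1,k},S_{k,k+1})$. The triangle inequality
finishes the proof.
\end{proof}

Every vertex of $B$ lies on an edge of $\M(\pi^k)$, so
\begin{equation}\label{eq:missed}
\limsup_{n\to\infty}n^{-1}\E|B\setminus f_k(A)|\le\delta_k .
\end{equation}

\subsection{Patching}

\begin{lemma}\label{lem:patch}
There are a constant $L=L(\alpha)$ and an $O(n^2)$-step procedure that turns
any map $f:A\to B$ into an onto map $\hat f$, with the following property. Let
$f$ depend on the weights in any way, and suppose that
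$\limsup_nn^{-1}\E|B\setminus f(A)|\le\delta$. Then
\[
\Delta(\hat f,f)\le L\delta^{1/2},\qquad
\limsup_{n\to\infty}n^{-1}\E\xi(\hat f\setminus f)\le L\delta^{1/4}.
\]
\end{lemma}

\begin{proof}
Fix $\beta\in(1,\alpha)$ and a large integer $d$. Let $R$ consist of the $d$
lightest edges at each vertex of $B$. Let $N(U)$ be the set of $R$-neighbors
of $U\subset B$. Say that $R$ \emph{expands} if $|N(U)|\ge\beta|U|$ for all
$U$. The sets $N(\{b\})$ are independent uniform $d$-subsets of $A$. For
$1\le s\le m$ and large $n$, the number $\theta=\beta s/n$ stays below a
constant less than $1$. So, if $d$ is large enough, the probability that some
$U$ of size $s$ violates the condition is at most
\[
\binom ms\binom n{\lfloor\beta s\rfloor}\theta^{ds}
\le\bigl(\beta e^{1+\beta}\theta^{d-1-\beta}\bigr)^s
\le(\theta^3/2)^s\le2^{-s}(\beta s/n)^3 .
\]
Thus $R$ expands with probability $1-O(n^{-3})$. Also
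$\E\sum_{e\in R}\xi_e^2=O(n)$, since the $d$th smallest weight at $b$ is a sum
of $d$ exponentials with bounded means.

The procedure is as follows. Draw an arrow $b\to f(a)$ for each $ab\in R$.
Call a vertex of $B$ \emph{missed} if it has no preimage, and \emph{crowded}
if it has at least two. Find a shortest path $b_0\to\dots\to b_t$ from the
missed vertices to the crowded ones, say with $a_sb_{s-1}\in R$ and
$f(a_s)=b_s$. Reassign each $a_s$ to $b_{s-1}$. This covers $b_0$ and uncovers
nothing. Repeat with the new map until it is onto. If at some stage there is
no such path, return instead an onto map $\sigma$ fixed in advance. Finding
$R$ takes $O(n^2)$ steps, and each of the at most $m$ searches takes $O(n)$.

Suppose that $R$ expands and that $h\ge1$ vertices are currently missed. Let
$U_s$ be the set reachable from them by at most $s$ arrows. If $U_{s+1}$
contains no crowded vertex, then the current map sends $N(U_s)$ injectively
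into $U_{s+1}$, so $|U_{s+1}|\ge\beta|U_s|$. Hence a path exists, and its
length is at most $1+\log_\beta(n/h)=O(\sqrt{n/h})$. Summing over the stages,
\[
\hat f\setminus f\subset R,\qquad
|\hat f\setminus f|=O\Bigl(\sqrt{n\,|B\setminus f(A)|}\Bigr),\qquad
\xi(\hat f\setminus f)\le|\hat f\setminus f|^{1/2}
\Bigl(\sum_{e\in R}\xi_e^2\Bigr)^{1/2}.
\]
Since $|\hat f\triangle f|=2|\hat f\setminus f|$, the Cauchy--Schwarz
inequality gives both bounds on the event that $R$ expands.

In all cases $\hat f\setminus f\subset R\cup\sigma$, and
$\E[\xi(R\cup\sigma)^2]=O(n^4)$. So the event that $R$ does not expand
contributes $O(n^2\cdot n^{-3/2})=o(n)$ to each expectation.
\end{proof}

\subsection{Completing the proofs of Theorems~\ref{thm:limit}
and~\ref{thm:bp}}

Apply Lemma~\ref{lem:patch} to $f_k$. By \eqref{eq:fk} and \eqref{eq:missed},
\[
\limsup_{n\to\infty}n^{-1}\E M_n^\alpha
\le\limsup_{n\to\infty}n^{-1}\E\xi(\hat f_k)\le c_k+L\delta_k^{1/4}.
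\]
The right side tends to $\ca$ by Lemmas~\ref{lem:cost} and~\ref{lem:settle}.
Together with \eqref{eq:lower}, this proves Theorem~\ref{thm:limit}.

It also follows that, for $l\ge k$,
\begin{equation}\label{eq:final}
\limsup_{n\to\infty}\bigl|n^{-1}\E\xi(\hat f_l)-\ca\bigr|\le\epsilon_l,\qquad
\limsup_{n\to\infty}n^{-1}\E\bigl|\hat f_l\triangle\M(\pi^k)\bigr|
\le\delta_k+L\delta_l^{1/2},
\end{equation}
where $\epsilon_l=c_l+L\delta_l^{1/4}-\ca\to0$. Taking $l=k$ shows that
$\hat f_k$ is the $O(n^2)$-step patch claimed in Theorem~\ref{thm:bp}.

To make the inner limit in \eqref{eq:main} exist, let $l$ grow slowly with
$n$. Choose $n_1<n_2<\cdots$ so that, for $n\ge n_l$ and all $k\le l$, the two
quantities in \eqref{eq:final} exceed their bounds by at most $1/l$. Set
$\M_n^k=\hat f_l$ for $n_l\le n<n_{l+1}$. Then for every $k$ we have
$\Delta(\M_n^k,\M(\pi^k))\le\delta_k$ and $n^{-1}\E\xi(\M_n^k)\to\ca$. This
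proves Theorem~\ref{thm:bp}.\qed

\begin{thebibliography}{99}

\bibitem{Al} D. Aldous. The $\zeta(2)$ limit in the random assignment problem.
\emph{Random Structures Algorithms} 18 (2001), 381--418.

\bibitem{AB} D. Aldous and A. Bandyopadhyay. A survey of max-type recursive
distributional equations. \emph{Ann. Appl. Probab.} 15 (2005), 1047--1110.

\bibitem{BSS} M. Bayati, D. Shah and M. Sharma. Max-product for maximum weight
matching: convergence, correctness, and LP duality. \emph{IEEE Trans. Inform.
Theory} 54 (2008), 1241--1251.

\bibitem{EH} G. Even and N. Halabi. Analysis of the min-sum algorithm for
packing and covering problems via linear programming. arXiv:1302.3518.

\bibitem{FS} A. Frieze and G. Sorkin. The probabilistic relationship between
the assignment and asymmetric traveling salesman problems. \emph{SIAM J.
Comput.} 36 (2007), 1435--1452.

\bibitem{HW} M. Hessler and J. W\"astlund. Edge cover and polymatroid flow
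problems. \emph{Electron. J. Probab.} 15 (2010), 2200--2219.

\bibitem{KL} M. Kang and M. Liu. Disordered monomer-dimer ground states on
bipartite graphs. arXiv:2612.23299.

\bibitem{Kh} M. Khandwawala. Belief propagation for minimum weight many-to-one
matchings in the random complete graph. arXiv:1405.1292.

\bibitem{KS} M. Khandwawala and R. Sundaresan. Belief propagation for optimal
edge cover in the random complete graph. arXiv:1212.6027.

\bibitem{Sa} J. Salez. The M\'ezard--Parisi equation for matchings in
pseudo-dimension $d>1$. arXiv:1409.2813.

\bibitem{SS} J. Salez and D. Shah. Belief propagation: an asymptotically
optimal algorithm for the random assignment problem. \emph{Math. Oper. Res.}
34 (2009), 468--480.

\bibitem{Ta} M. Talagrand. Concentration of measure and isoperimetric
inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81 (1995), 73--205.

\bibitem{Wa} J. W\"astlund. Replica symmetry of the minimum matching.
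\emph{Ann. of Math.} 175 (2012), 1061--1091.

\end{thebibliography}
\end{document}
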